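\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}

\def\F{\mathbb F}
\def\fq{\mathbb F_q}
\def\cX{\mathcal X}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\fm{\mathfrak m}
\def\Sz{\mathrm{Sz}}
\def\tA{\widetilde A}
\def\tV{\widetilde V}

\begin{document}

\title{Wild quotient curves of the Suzuki curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n=2s+1$. We show that the Suzuki curve over $\F_{2^n}$ has a quotient
curve of genus $2^{s-w}(2^{n-v}-1)$ whenever $(3+2\sqrt2)w\le v\le n$, and we
give a plane equation for it. The range found by Giulietti, Korchm\'aros and
Torres was $w\le\log_2(v+1)$. We prove that the constant $3+2\sqrt2$ is
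optimal whenever $w$ does not have the order of magnitude of a divisor of $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $s\ge1$, $n=2s+1$, $q_0=2^s$ and $q=2^n$. The Suzuki curve $\cX$ is the
non-singular model over $\fq$ of the plane curve $Y^q+Y=X^{q_0}(X^q+X)$. Its
genus is $q_0(q-1)$ and its automorphism group is the Suzuki group $\Sz(q)$.
Giulietti, Korchm\'aros and Torres \cite{GKT} listed all quotients of $\cX$ by
subgroups of odd order, and gave a partial list for subgroups of even order.
The difficulty lies with the subgroups fixing an $\fq$-rational point, since
the others form a few explicit families. We say that a subgroup $G$ fixing
such a point has \emph{type} $(r,w,v)$ if it has order $2^{w+v}r$, with $r$
odd, and contains exactly $2^v-1$ involutions. Then $r$ divides $q-1$, and
$\cX/G$ has genus
\begin{equation}\label{genus}
g=\frac{2^{s-w}(2^{n-v}-1)}{r}.
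\end{equation}
The problem is to decide which types occur.

By \cite[Theorem 1.2 and Lemma 7.6]{GKT}, the type $(1,w,v)$ with $v\le n$
occurs if $w\le\log_2(v+1)$, and also if $w$ divides $n$ and $w\le v$. For
$r>1$, the genera \eqref{genus} listed in that theorem have $w=0$. Later work
has dealt with the genera of the quotients of Skabelund's cover of $\cX$
\cite{GMQZ,BLM} and with the invariants of the full group \cite{Ti}. To our
knowledge, the growth of the least admissible $v$ as a function of $w$ has
remained undetermined. We show that it is at most linear, for all $q$ and $r$.
Throughout the paper
\[
\kappa=(1+\sqrt2)^2=3+2\sqrt2 .
\]

\begin{theorem}\label{t1}
Let $r$ be a divisor of $q-1$ and let $d$ be the order of $2$ modulo $r$, so
that $d=1$ for $r=1$. Let $w,v$ be non-negative multiples of $d$ with
\[
\kappa w\le v\le n .
\]
Then $\Sz(q)$ has a subgroup of type $(r,w,v)$. The corresponding quotient
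curve has genus \eqref{genus} and is a non-singular model over $\fq$ of the
plane curve \eqref{plane}.
\end{theorem}

Divisibility by $d$ is necessary, because an element of order $r>1$ acts
without fixed points on the Sylow $2$-subgroup of $G$. Our main result is that
the constant $\kappa$ cannot be lowered, whichever subgroups of $\Sz(q)$ are
used.

\begin{theorem}\label{t2}
There is an absolute constant $C_0$ such that for every $\varepsilon>0$ there
is $\delta\in(0,1)$ with the following property. Let $1\le w\le s$, and assume
that $n$ has no divisor in the interval $[\delta w,C_0w]$.
\begin{itemize}
\item[i)] If $\Sz(q)$ has a subgroup of type $(r,w,v)$, then
$v\ge(\kappa-\varepsilon)w$.
\item[ii)] If the quotient of $\cX$ by any subgroup of $\Sz(q)$ has genus
$2^{s-w}h$ with $h$ odd, then $h+1\le 2^{\,n-(\kappa-\varepsilon)w}$.
\end{itemize}
\end{theorem}

For prime $n$ the two theorems give the following threshold.

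\begin{corollary}
Let $\varepsilon>0$, let $n$ be prime, and let
$1/\delta(\varepsilon)<w<n/C_0$. Then $2^{s-w}(2^{n-v}-1)$ is the genus of a
quotient curve of $\cX$ if $\kappa w\le v\le n$, and it is not if
$v<(\kappa-\varepsilon)w$.
\end{corollary}

Some hypothesis on the divisors of $n$ is needed. The type $(1,w,w)$ occurs
when $w$ divides $n$. The type $(1,s,2s)$ occurs as well, by
\cite[Lemma 7.5]{GKT}, because the quadratic form $\mathrm{Tr}(a^{2q_0+1})$
vanishes on a subspace of dimension $s$. We do not determine the least $v$ when
$w$ is comparable with a divisor of $n$, and our proof gives no numerical
values for $C_0$ and $\delta$.

A quotient curve of $\cX$ of genus $g$ has $q+1+2q_0g$ points over $\fq$ and
is maximal over $\F_{q^4}$, see \cite[Section 3]{GKT}. The case $r=1$ of
Theorem \ref{t1} provides $n^2/(2\kappa)+O(n)$ distinct genera of such curves.
The conditions from \cite{GKT} quoted above for $r=1$ provide $n^{1+o(1)}$.

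The constant comes from the automorphism $\theta\colon a\mapsto a^{2q_0}$ of
$\fq$. Since $\theta^2(a)=a^2$, it behaves like raising to the power $\sqrt2$.
Krachun and Petrov \cite{KP1} proved that $|S+\sqrt2S|\ge(\kappa-o(1))|S|$ for
finite sets $S$ of real numbers, and that boxes in $\mathbb Z[\sqrt2]$ attain
this bound. Section \ref{exist} imitates those boxes. Section \ref{dil} adapts
their method to restricted sums. The main work, in Sections \ref{lift} and
\ref{lower}, is to pass from subspaces of a finite field to sets of real
numbers. The proof of Theorem \ref{t2} is completed in Section \ref{all}.

\section{Preliminary results on the Suzuki curve and its automorphism group}

We take the following facts from \cite[Sections 2, 3 and 6]{GKT}. One can
write $\fq(\cX)=\fq(x,y)$ with $y^q+y=x^{2q_0}(x^q+x)$. The group $\Sz(q)$ is
transitive on $\cX(\fq)$. The stabiliser of the pole of $x$ is
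$\mathbf T\mathbf N$, where $\mathbf T$ and $\mathbf N$ consist respectively of
the maps
\[
\psi_{a,c}\colon(x,y)\mapsto(x+a,\;y+\theta(a)x+c),\qquad
\gamma_\zeta\colon(x,y)\mapsto(\zeta x,\;\zeta^{2q_0+1}y),
\]
with $a,c\in\fq$ and $\zeta\in\fq^*$.

\begin{result}\label{subgroups}
There are cyclic subgroups $\mathbf D^\pm$ of order $q\pm2q_0+1$, of index $4$
in their normalisers, such that the conjugates of $\mathbf T$, $\mathbf N$,
$\mathbf D^+$ and $\mathbf D^-$ partition the non-trivial elements of
$\Sz(q)$. Up to conjugacy, a subgroup of $\Sz(q)$ lies in
$\mathbf T\mathbf N$, in a dihedral group of order $2(q-1)$, or in the
normaliser of $\mathbf D^\pm$, or else it is $\Sz(\bar q)$, where
$\bar q\ge8$ and $q$ is a power of $\bar q$.
\end{result}

\begin{result}[{\cite[Corollary 6.2]{GKT}}]
A non-trivial element of $G\le\Sz(q)$ of order $i$ contributes to the degree
of the different of $\cX\to\cX/G$ the amount $2q_0+2$ if $i=2$; $\,2$ if $i=4$
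or $i\mid q-1$; $\,4$ if $i\mid q-2q_0+1$; and $0$ if $i\mid q+2q_0+1$.
\end{result}

Let $N_2$ be the number of involutions of $G$, and $N_\pm$ the number of its
non-trivial elements of order dividing $q\pm2q_0+1$. The Hurwitz formula for
the genus $g$ of $\cX/G$ becomes
\begin{equation}\label{hurwitz}
|G|\,g=q_0(q-1-N_2)+N_+-N_- ,
\end{equation}
which includes \eqref{genus}.

For subspaces $U,V$ of a commutative algebra, $UV$ is the span of all products
$uv$, and $U^m$ is the product of $m$ copies of $U$. For a power $Q$ of $2$ we
put $U^{(Q)}=\{u^Q\mid u\in U\}$. For an $\F_2$-subspace $A$ of $\fq$, let
$\cN(A)$ be the $\F_2$-span of the elements $a\theta(a)$ with $a\in A$. It
contains
\[
[a,b]:=a\theta(b)+b\theta(a)\qquad(a,b\in A).
\]

\begin{lemma}\label{necessary}
If the type $(r,w,v)$ occurs, then $\dim\cN(A)\le v$ for some $\F_2$-subspace
$A$ of $\fq$ of dimension $w$.
\end{lemma}

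\begin{proof}
Let $G\le\mathbf T\mathbf N$ have this type. Put
$A=\{a\mid\psi_{a,c}\in G\text{ for some }c\}$ and
$B=\{c\mid\psi_{0,c}\in G\}$. From $\psi_{a,c}^2=\psi_{0,a\theta(a)}$ we get
$\dim B=v$, $\dim A=w$ and $\cN(A)\subseteq B$.
\end{proof}

For $r=1$ the converse holds for $v\le n$, by \cite[Lemma 7.5]{GKT}. As
$a\theta(a)$ is quadratic in $a$, this already allows $v\ge w(w+1)/2$.

We need two facts on field extensions. The first is the classical property of
Moore determinants, and the second is Lecouvey's linear Pl\"unnecke inequality.

\begin{result}\label{moore}
Let $\tau$ generate the Galois group of a cyclic extension $K/k$. If
$f_1,\dots,f_p\in K$ are linearly independent over $k$, then the matrix
$(\tau^i(f_j))_{0\le i<p,\,1\le j\le p}$ is invertible.
\end{result}

\begin{result}[{\cite[Section 3]{Le}}]\label{plunnecke}
Let $Z,U$ be non-zero finite-dimensional subspaces of a field extension. If
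$\dim ZU\le\alpha\dim Z$, then $\dim U^m\le\alpha^m\dim Z$ for all $m\ge1$.
\end{result}

\section{Quotient curves arising from subgroups fixing a point}\label{exist}

In this section $r,d,w,v$ are as in Theorem \ref{t1}, and
$E=\F_{2^d}\subseteq\fq$.

\begin{lemma}\label{box}
There are $E$-subspaces $A,B$ of $\fq$ with $|A|=2^w$, $|B|=2^v$ and
$A\,\theta(A)\subseteq B$.
\end{lemma}

\begin{proof}
We may assume that $m=w/d$ is positive. We first find integers $a\ge b\ge1$
with
\[
ab\ge m,\qquad v_0:=(a+2b-2)(a+b-1)\le\kappa m .
\]
For $m\le5$ take $a=m$ and $b=1$. For $m\ge6$ let $b\ge2$ be the largest
integer with $\sqrt2\,b^2\le m$, and let $a=\lceil m/b\rceil$. Then
$\Delta=a-\sqrt2\,b$ satisfies $0\le\Delta<2\sqrt2+\sqrt2/b+1<4.54$, so
$\Delta(\Delta-3)<7$. Since $ab\le m+b-1$,
\[
v_0=\kappa ab+\Delta(\Delta-3)-(4+3\sqrt2)b+2
<\kappa m-(1+\sqrt2)b-\kappa+9<\kappa m .
\]

Next we find $\omega\in\fq$ such that the elements $\omega^i\theta(\omega)^j$,
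with $0\le i<a$ and $0\le j<b$, are linearly independent over $E$. If $b=1$,
any generator of $\fq$ over $E$ will do. If $b\ge2$, then
$v_0-2ab=a(a+b-3)+2(b-1)^2\ge2b$, so $n\ge dv_0$ gives $s\ge dab+b$. The
exponents $i+2q_0j$ are distinct and less than $2q_0b$, since
$a\le n\le2q_0$. Hence fewer than $2^{dab}\cdot2q_0b<2q_0^2=q$ elements
$\omega$ satisfy a non-trivial relation.

Let $A$ be an $m$-dimensional $E$-subspace of the $E$-span of these elements.
As $\theta^2(\omega)=\omega^2$, the space $A\,\theta(A)$ lies in the $E$-span
of the $v_0$ elements $\omega^i\theta(\omega)^j$ with $0\le i\le a+2b-3$ and
$0\le j\le a+b-2$. Since $dv_0\le v\le n$, it can be enlarged to the required
space $B$.
\end{proof}

Fix such $A$ and $B$. The maps $\psi_{a,c}$ with $a\in A$ and $c\in B$ form a
group, which is normalised by every $\gamma_\zeta$ with $\zeta^r=1$. Together
they generate a group $G$ of type $(r,w,v)$.

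For an $E$-subspace $U$ of $\fq$, the polynomial $L_U(X)=\prod_{u\in U}(X+u)$
is $E$-linear. Put
\[
M(X)=L_{L_B(\fq)}(X)=\sum_{i=0}^{(n-v)/d}m_iX^{2^{di}},
\]
so that $M(L_B(X))=X^q+X$. Choose an $E$-basis $(e_i)$ of $A$, and $E$-linear
polynomials $\ell_i\in\fq[X]$ with $\ell_i(e_i)=1$ and $\ell_i(e_j)=0$ for
$j\ne i$. Put
\[
\phi(X)=\sum_i\ell_i(X)^{2q_0}L_B(\theta(e_i)X).
\]
The next proposition completes the proof of Theorem \ref{t1}.

\begin{proposition}
There are $c_j\in\fq$, vanishing unless $j\equiv2q_0+1\pmod r$, such that
\[
X^{2q_0}(X^q+X)+M(\phi(X))=\sum_jc_jL_A(X)^j .
\]
The curve $\cX/G$ is a non-singular model over $\fq$ of the plane curve
obtained by clearing denominators in
\begin{equation}\label{plane}
\sum_im_i\,X^{(2q_0+1)(2^{di}-1)/r}\,Y^{2^{di}}=\sum_jc_j\,X^{(j-2q_0-1)/r}.
\end{equation}
\end{proposition}

\begin{proof}
For $a\in A$ we have $L_B(\theta(e_i)a)=0$, and therefore
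$\phi(x+a)=\phi(x)+L_B(\theta(a)x)$. So $t=L_A(x)$ and $z=L_B(y)+\phi(x)$ are
fixed by $G\cap\mathbf T$. For $\zeta^r=1$, the map $\gamma_\zeta$ multiplies
$t$ by $\zeta$, and both $z$ and $M(z)$ by $\zeta^{2q_0+1}$. Now
$M(z)=x^{2q_0}(x^q+x)+M(\phi(x))$ is a polynomial in $x$ invariant under the
translations by $A$, hence a polynomial in $t$. The first assertion follows.

The functions $X=t^r$ and $Y=z/t^{2q_0+1}$ are fixed by $G$ and satisfy
\eqref{plane}. Adjoining $t,x,y$ in turn shows that
$[\fq(x,y):\fq(X,Y)]\le r2^w2^v=|G|$, so they generate the fixed field. That
field has degree $q2^wr/|G|=2^{n-v}$ over $\fq(X)$, which is the degree of
\eqref{plane} in $Y$.
\end{proof}

\section{Preliminary results on sums of dilates}\label{dil}

For a finite set $S\subset\mathbb R$ put
\[
\Sigma(S)=\{\alpha+\sqrt2\,\beta\mid\alpha,\beta\in S,\ \alpha>\beta\}.
\]

\begin{proposition}\label{restricted}
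For every $\varepsilon>0$ there is $c(\varepsilon)\ge1$ such that
$|\Sigma(S)|\ge(\kappa-\varepsilon)|S|-c(\varepsilon)$ for all finite
$S\subset\mathbb R$.
\end{proposition}

Without the condition $\alpha>\beta$ this is proved in \cite{KP1}. We follow
the plan of \cite{KP2}, which is to reduce to subsets of a box and to treat
these by a continuous inequality. Let
$\mathcal B(L)=\{i+j\sqrt2\mid i,j\in\mathbb Z,\ |i|,|j|\le L\}$.

\begin{lemma}\label{dense}
As $L\to\infty$, we have $|\Sigma(S)|\ge\kappa|S|-o(L^2)$ uniformly for
$S\subseteq\mathcal B(L)$.
\end{lemma}

\begin{proof}
Take any sequence of such sets with $L\to\infty$. Represent $i+j\sqrt2$ by a
mass $L^{-2}$ at the point $L^{-1}(i+j\sqrt2,\,i-j\sqrt2)$ of $\mathbb R^2$.
Multiplication by $\sqrt2$ becomes $T=\mathrm{diag}(\sqrt2,-\sqrt2)$. Along a
subsequence, the measures representing $S$ and $\Sigma(S)$ converge weakly to
compactly supported measures with bounded densities $f$ and $h$. It suffices
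to prove that $\int h\ge\kappa\int f$.

A point $z$ in the support of the first limit is a limit of points
representing elements $\beta\in S$. Since
$\{\alpha\in S\mid\alpha>\beta\}+\sqrt2\beta\subseteq\Sigma(S)$, we obtain
\begin{equation}\label{translate}
h(u+Tz)\ge f(u)\quad\text{for almost all $u$ with }u_1>z_1 .
\end{equation}
Fix $\tau>0$. Let $D$ be the set of Lebesgue density points of $\{f>\tau\}$,
and $H$ the set of points at which $\{h>\tau\}$ has positive lower density.
They differ from $\{f>\tau\}$ and $\{h>\tau\}$ by null sets. If $u,z\in D$ and
$u_1=z_1$, then by \eqref{translate} the set $\{h>\tau\}$ has lower density at
least $1/2$ at $u+Tz$. The vertical sections of $D$ and $H$ thus satisfy
\[
H_{(1+\sqrt2)a}\supseteq D_a-\sqrt2D_a\qquad(a\in\mathbb R).
\]
The Brunn--Minkowski inequality on the line gives
$|H_{(1+\sqrt2)a}|\ge(1+\sqrt2)|D_a|$, the bars denoting Lebesgue measure.
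Integration over $a$ yields $|H|\ge\kappa|D|$, and integration over $\tau$
ends the proof.
\end{proof}

A \emph{progression} of rank $\rho$ and volume $\prod L_j$ is a set
$P=\{\sum_{j=1}^\rho l_jg_j\mid l_j\in\mathbb Z,\ |l_j|\le L_j\}$, with real
$g_j$ and integers $L_j\ge1$. It is \emph{proper} if these sums are distinct.
We write $mP$ for the progression with lengths $mL_j$.

\begin{result}[{\cite[Chapter 5 and Theorem 3.40]{TV}}]\label{freiman}
If $0\in S\subset\mathbb R$ and $|S+S|\le C|S|$, then $S$ lies in a
progression of rank $O_C(1)$ and volume $O_C(|S|)$. A progression of rank
$\rho$ which is not proper lies in a progression of smaller rank whose volume
is at most $O_\rho(1)$ times as large.
\end{result}

\begin{proof}[Proof of Proposition \ref{restricted}]
If the assertion fails for some $\varepsilon<1$, there is a sequence of sets
with $|S|\to\infty$ and $|\Sigma(S)|\le(\kappa-\varepsilon)|S|$. Let $S^-$ and
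$S^+$ consist of the $\lfloor\varepsilon|S|/24\rfloor$ smallest and largest
elements of $S$, and let $S'$ be the rest. Two applications of Ruzsa's
triangle inequality $|X-Z||Y|\le|X-Y||Y-Z|$ give
\[
|S'+\sqrt2S'|\,|S^-|\,|S^+|\le
|S'+\sqrt2S^-|\,|S^++\sqrt2S^-|\,|S^++\sqrt2S'|\le|\Sigma(S)|^3 .
\]
After replacing $S$ by a translate of $S'$ we therefore have
\[
0\in S,\qquad|\Sigma(S)|\le(\kappa-\varepsilon/2)|S|,\qquad
|S+\sqrt2S|=O(|S|).
\]
Pl\"unnecke's inequality gives $|S+S|=O(|S|)$. By Result \ref{freiman},
$S\cup\sqrt2S$ lies in a progression $P$ of bounded rank and volume $O(|S|)$.
Choose a subsequence and such progressions with constant rank $\rho$, as small
as possible. Then, for each fixed $m$, the progression $mP$ is eventually
proper. Let $L=L_1$ be the largest length, so that $L\to\infty$.

Fix an integer $C$ with $|2P|\le C|S|$. For an integer $0\le l\le L/C$, two of
the sets $S+ilg_1\subseteq2P$, $0\le i\le C$, must meet. So $ilg_1\in S-S$ for
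some $1\le i\le C$, and hence $l\,C!\sqrt2g_1\in(2\,C!)P$. By properness, the
coordinates of this element are additive in $l$. It follows that
\[
C!\sqrt2\,g_1=\sum_jc_jg_j,\qquad c_j\in\mathbb Z,\quad c_j=O(L_j/L).
\]
As $\sqrt2$ is irrational, we may assume $c_2\ne0$, and then $L=O(L_2)$.
Eliminating $g_2$ places $P$ in a progression with generators
$g_1/c_2,\sqrt2g_1/c_2,g_3/c_2,\dots,g_\rho/c_2$ and lengths
$O(L),O(L),O(L_3),\dots,O(L_\rho)$. It has rank $\rho$ and volume $O(|S|)$.
So we may assume that $g_1>0$, $g_2=\sqrt2g_1$ and $L_1=L_2=L\to\infty$.

Partition $S$ according to the coordinates $l_3,\dots,l_\rho$. There are
$O(|S|/L^2)$ parts, each inside a translate of $g_1\mathcal B(L)$. Suppose
that $\alpha+\sqrt2\beta=\alpha'+\sqrt2\beta'$, where $\alpha,\beta$ belong to
a common part and so do $\alpha',\beta'$. Then
$(1+\sqrt2)(\beta-\beta')\in g_1\mathcal B(4L)$. Multiplying by $\sqrt2-1$
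gives $\beta-\beta'\in g_1\mathcal B(12L)$, so by properness the two parts
coincide. We may thus add the bounds of Lemma \ref{dense} for the various
parts. This gives $|\Sigma(S)|\ge\kappa|S|-o(|S|)$, a contradiction.
\end{proof}

\section{Lifting subspaces of $\fq$ to power series}\label{lift}

In a function field one can pass from products of subspaces to sums of sets by
means of a valuation, as is done in \cite{BCZ}. A finite field has no
non-trivial valuation, so we first lift $A$ to a ring of power series. This
step is analogous to the rectification of subsets of $\mathbb Z/p\mathbb Z$ in
\cite{GR}, although the proof is different. In this section $A$ is an
$\F_2$-subspace of $\fq$ with
\begin{equation}\label{small}
1\in A,\qquad\dim A=w,\qquad\dim\cN(A)\le6w .
\end{equation}

\subsection{Growth of products}

\begin{lemma}\label{growth}
There is an absolute constant $C_1$ such that, if $w>301$, then
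$\dim(A+\theta A)^m\le C_1^mw$ for all $m\ge1$.
\end{lemma}

\begin{proof}
For $a\ne0$ the map $b\mapsto[a,b]$ has kernel $\{0,a\}$, since $\theta$ has
fixed field $\F_2$. For a subspace $X\subseteq A$ let $[X,X]$ be the span of
its brackets. If $\dim X=l\le24$, then at most
$2^{l+1+\binom l2}\le2^{301}$ elements $b$ satisfy $[a,b]\in[X,X]$ for some
non-zero $a\in X$. Adjoining any other $b\in A$ raises $\dim[X,X]$ by $l$. We
thus find $X$ with $\dim X=25$ and $\dim[X,X]=300$. The identity
\[
[a,b]c=a[b,c]+b[a,c]
\]
shows that $[X,X]A\subseteq X\cN(A)$, and the latter has dimension at most
$150w$.

Let $z_1,\dots,z_{300}$ be a basis of $[X,X]$, and put
\[
E_i=\Big\{(b_j)\in A^{300}\ \Big|\ \sum_j\theta^{-h}(z_j)b_j=0
\text{ for }0\le h<i\Big\}.
\]
Then $\dim E_1\ge150w$, while $E_{300}=0$ by Result \ref{moore}. Choose
$i\ge1$ with $\dim E_i/E_{i+1}\ge w/2$. Put $y_j=\theta^{1-i}(z_j)$, and let
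$Y$ be the span of the $y_j$. The space
\[
Z=\Big\{\sum_jy_j\theta(b_j)\ \Big|\ (b_j)\in E_i\Big\}
\]
is isomorphic to $E_i/E_{i+1}$, so $w/2\le\dim Z\le300w$. For $(b_j)\in E_i$ we
have $\sum y_jb_j=0$, whence $c\sum y_j\theta(b_j)=\sum y_j[b_j,c]$ for every
$c\in A$. So $ZA\subseteq Y\cN(A)$ has dimension $O(w)$, and Result
\ref{plunnecke} gives $\dim A^2=O(w)$. Then
$Z\,\theta(A)\subseteq Y\theta(A^2)$ has dimension $O(w)$ as well. Apply Result
\ref{plunnecke} to $Z$ and $A+\theta A$.
\end{proof}

The next lemma plays the part of Ruzsa's covering lemma. Its proof is the
maximal rank argument of Flanders \cite{Fl}.

\begin{lemma}\label{cover}
Let $U,V$ be finite-dimensional subspaces of an extension of an infinite field
$k$, with $\dim UV<N\dim V$. Then there are $u_1,\dots,u_N\in U$ and
$0\ne c\in V$ such that $cU\subseteq u_1V+\dots+u_NV$.
\end{lemma}

\begin{proof}
For an $N$-tuple $u$ of elements of $U$, define
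$\Psi_u\colon V^{\oplus N}\to UV$ by $(c_i)\mapsto\sum u_ic_i$. Choose $u$ with
$\Psi_u$ of maximal rank, and a non-zero element $(c_i)$ of its kernel. Say
$c=c_1\ne0$. Suppose that $cu'$ is outside the image of $\Psi_u$ for some
$u'\in U$. Then $\Psi_u+\tau\Psi_{(u',0,\dots,0)}$ has larger rank for all but
finitely many $\tau\in k$, which is impossible.
\end{proof}

\subsection{The lifting}

Let $k$ be the union of the fields $\F_{2^{2^j}}$, and let $K=k\fq$. Both
fields are infinite and perfect. Since $n$ is odd, $K/k$ is cyclic of degree
$n$. Its Galois group is generated by the $k$-linear extension of $\theta$,
which we also call $\theta$. From now on, products of subspaces are taken
over $k$.

Given $e\ge0$ and $x_1,\dots,x_e\in\fq$, we use the following notation.
\begin{itemize}
\item $\cP=K[[t_1,\dots,t_{2e}]]$, with maximal ideal $\fm$ and constant term
map $\pi\colon\cP\to K$;
\item $\Theta$ is the continuous endomorphism of $\cP$ which acts as $\theta$
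on $K$ and sends $t_j\mapsto t_{e+j}$ and $t_{e+j}\mapsto t_j^2$ for
$1\le j\le e$;
\item $x_{e+j}=\theta(x_j)$ for $1\le j\le e$, and $\xi_j=x_j+t_j$ for
$1\le j\le2e$;
\item $\Xi$ is the $k$-span of the monomials $\xi^I$ with
$I\in\{0,1\}^{2e}$, so that $\Xi^m$ is spanned by the monomials with all
exponents at most $m$.
\end{itemize}

\begin{proposition}\label{lifting}
There is an absolute integer $C_0\ge20$ with the following property. If $A$
satisfies \eqref{small} and $w\ge C_0$, then there are $e\le C_0$, elements
$x_1,\dots,x_e\in\fq$ and $k$-subspaces $\tA\subseteq\tV\subseteq\cP$ such that
\begin{itemize}
\item[a)] $\pi$ is injective on $\tV$, $\ \pi(\tA)=kA$, and
$\dim\tV\le C_0w$;
\item[b)] $\tA\,\Theta(\tA)\subseteq\tV$;
\item[c)] $\Xi\subseteq\tV$ and $\tV^3\subseteq\Xi^3\,\tV^{(4)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose not. For each integer $\nu>301$ take a counterexample
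$A_\nu\subseteq\F_{q_\nu}$ for $C_0=\nu$, and put
$W_\nu=kA_\nu+k\theta(A_\nu)\subseteq K_\nu$. Form the ultraproducts
$\mathbf k$, $\mathbf K$ and $W$ of $k$, $K_\nu$ and $W_\nu$ along a
non-principal ultrafilter. A subspace or map is \emph{internal} if it is an
ultraproduct of subspaces or maps. Products of internal subspaces are formed in
each factor. The words ``finite'' and ``integer'' keep their ordinary meaning.
We shall find an integer $e$ and internal spaces satisfying a), b), c) with
some finite constant in place of $C_0$. By \L o\'s's theorem the same then
holds for almost all $\nu$, a contradiction.

\smallskip
\emph{Step 1: an imperfect field.}
Let $F\subseteq\mathbf K$ be the field of fractions of the ring
$\bigcup_{m\ge1}W^m$. We have $\theta W\subseteq W^2$. Moreover
$\theta^2(W^m)=(W^m)^{(2)}$, because $W_\nu^m$ is spanned by elements of
$\F_{q_\nu}$. Hence
\[
F^{(2)}=\theta^2F\subseteq\theta F\subseteq F .
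\]
Call an internal subspace \emph{bounded} if it lies in $fW^m$ for some $f\in F$
and some integer $m$. Finite-dimensional $\mathbf k$-subspaces of $F$ are
bounded, and so are sums, products and $\theta$-images of bounded subspaces.
By Lemma \ref{growth}, the factors of a bounded subspace have dimension
$O(w_\nu)$. Apply Lemma \ref{cover} in each factor to the pairs $(W^m,W)$ and
$(W^m,W^{(2)})$. It shows that for every bounded $U$ there is a
finite-dimensional $\mathbf k$-subspace $Z\subseteq F$ with
\begin{equation}\label{covered}
U\subseteq ZW\qquad\text{and}\qquad U\subseteq ZW^{(2)} .
\end{equation}
For $U=W$ this gives $W^m\subseteq Z^m(W^m)^{(2)}$ for all $m$. So $F$ is
generated over $F^{(2)}$ by a basis of $Z$, and $[F:F^{(2)}]$ is finite.

Let $(z_i)$ be any basis of $F$ over $F^{(2)}$, and write $f=\sum z_if_i^2$
for $f\in F$. By \eqref{covered}, a bounded $U$ lies in
$\bigoplus_iz_i(Z'W)^{(2)}$ for some finite-dimensional $Z'\subseteq F$.
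Therefore
\begin{equation}\label{internal}
\text{on a bounded subspace, each map $f\mapsto f_i$ is internal and has
bounded image.}
\end{equation}

Call an element of $F$ \emph{rational} if it lies in the ultraproduct of the
fields $\F_{q_\nu}$. Let $F_1$ be the field generated over $\theta F$ by the
rational elements. Applying \eqref{internal} to a basis which extends a basis
of $F_1$, we see that $F_1\cap W^m$ is an internal subspace. It contains all
rational elements of $W^m$, so it equals $W^m$. Thus $F_1=F$. As
$F^{(2)}\subseteq\theta F$, we can choose rational elements $x_1,\dots,x_e$
whose square-free monomials form a basis of $F$ over $\theta F$. The
square-free monomials in the elements $x_{e+j}=\theta(x_j)$ then form a basis
of $\theta F$ over $F^{(2)}$. Hence every $f\in F$ is uniquely of the form
\[
f=\sum_{I\in\{0,1\}^{2e}}x^I\,\Lambda_I(f)^2,\qquad\Lambda_I(f)\in F .
\]
The maps $\Lambda_I$ are additive, and $\Lambda_I(g^2f)=g\Lambda_I(f)$.

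\smallskip
\emph{Step 2: the maps $\Lambda_I$ contract.}
This step is modelled on the use of Cartier operators in the proof of
Christol's theorem \cite{Ch}. By \eqref{covered} there is a subspace $Z\ni1$ of
$F$, of finite dimension $j$, with $W^2\subseteq ZW$. Put $O_m=Z^mW$. Then
$O_mO_{m'}\subseteq O_{m+m'+1}$ and $W^{m+1}\subseteq O_m$. By
\eqref{internal} there are an integer $L\ge2$ and $0\ne c\in W^{L-1}$ with
$c\,\Lambda_I(Z^jW)\subseteq W^L$ for all $I$. A monomial in a basis of $Z$ is
a square-free monomial times a square, so $Z^{2m}\subseteq Z^j(Z^m)^{(2)}$. It
follows that
\[
cO_m\subseteq O_{m+L-1},\qquad\Lambda_I(O_{2m})\subseteq c^{-1}O_{m+L}.
\]
Hence the bounded subspaces $V_m=c^{-m}O_{Lm}$ satisfy
\begin{equation}\label{filtration}
W=V_0\subseteq V_1\subseteq\cdots,\qquad V_mV_{m'}\subseteq V_{m+m'+1},
\qquad\Lambda_I(V_{2m})\subseteq V_{m+1}.
\end{equation}
Their union $R$ is a ring with field of fractions $F$. We may take $Z$ to
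contain $x_1,\dots,x_{2e}$, so that these elements lie in $R$.

\smallskip
\emph{Step 3: expansion in power series.}
Form the ring $\cP$ in each factor, using the components of $x_1,\dots,x_e$.
We use the following evident principle in the factors.
\begin{itemize}
\item[$(*)$] If every member of a subset of $\fm$ is a $\cP$-linear combination
of squares of members, then all members are zero.
\end{itemize}
For $m\ge1$ the $\Lambda_I$ are internal maps of $V_{2m}$ into itself. In
almost every factor, define maps $V_{2m}\to\cP$ by $\Phi_0(f)=f$ and
$\Phi_{h+1}(f)=\sum_I\xi^I\Phi_h(\Lambda_If)^2$. They are $k$-linear, and
$\Phi_{h+1}\equiv\Phi_h$ modulo $\fm^{2^h}$ by induction. Their limit $\Phi$
satisfies
\begin{equation}\label{phi}
\pi\Phi(f)=f,\qquad\Phi(f)=\sum_I\xi^I\,\Phi(\Lambda_If)^2 .
\end{equation}
By $(*)$ these equations determine $\Phi$. So the maps for different $m$ are
compatible, and they define a map $\Phi$ from $R$ to the ultraproduct of the
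rings $\cP$. We have $\Phi(1)=1$ and $\Phi(x_j)=\xi_j$.

We claim that $\Phi$ is multiplicative. For $f,g\in V_{2m}$ and
$H\in\{0,1\}^{2e}$, put
\[
D(H,f,g)=\Phi(x^Hfg)-\xi^H\Phi(f)\Phi(g)\in\fm .
\]
For $I,J\in\{0,1\}^{2e}$ write $H+I+J=H'+2H''$, where
$H',H''\in\{0,1\}^{2e}$ depend on $I$ and $J$. Then
$x^Hfg=\sum_{I,J}x^{H'}\big(x^{H''}\Lambda_I(f)\Lambda_J(g)\big)^2$. This
identity gives the coordinates of $x^Hfg$, and \eqref{phi} yields
\[
D(H,f,g)=\sum_{I,J}\xi^{H'}D(H'',\Lambda_If,\Lambda_Jg)^2 .
\]
The map $D$ is internal, so $(*)$ applies in almost every factor and $D=0$.

For $f\ne0$ the element $\Phi(f)$ is a unit. So $\Phi$ extends to a ring
homomorphism on $F$, with $\pi\Phi(f)=f$, which is internal on bounded
subspaces. The homomorphisms $\Phi\theta$ and $\Theta\Phi$ agree modulo $\fm$.
They also agree on $x_1,\dots,x_{2e}$, since $\theta^2(x_j)=x_j^2$ by
rationality. Their difference $D'$ therefore satisfies
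$D'(f)=\sum_I\Theta(\xi^I)D'(\Lambda_If)^2$. By $(*)$ it vanishes on $V_2$, and
in particular on $W$.

\smallskip
\emph{Step 4: conclusion.}
Take $m\ge2$ so large that $V=V_{4m}$ contains $W^2$ and all $x^I$. By
\eqref{filtration},
\[
\Lambda_J\Lambda_I(V^3)\subseteq\Lambda_J\Lambda_I(V_{12m+2})
\subseteq V_{3m+2}\subseteq V .
\]
Hence $V^3\subseteq\sum_{I,J}x^{I+2J}V^{(4)}$. Let $\tV=\Phi(V)$, and let $\tA$
be the image under $\Phi$ of the ultraproduct of the spaces $kA_\nu$. These
spaces have the required properties.
\end{proof}

\section{A lower bound for the number of involutions}\label{lower}

In view of Lemma \ref{necessary}, part i) of Theorem \ref{t2} follows from the
next theorem. Here $C_0$ is the constant of Proposition \ref{lifting}.

\begin{theorem}\label{span}
For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following
property. If $w\ge1$ and $n$ has no divisor in $[\delta w,C_0w]$, then
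$\dim\cN(A)\ge(\kappa-\varepsilon)w$ for every $\F_2$-subspace $A$ of $\fq$ of
dimension $w$.
\end{theorem}

We may assume $\varepsilon<1$. With $c=c(\varepsilon/3)$ as in Proposition
\ref{restricted}, put
\[
\eta=\varepsilon/(9c),\qquad N=\lceil C_0/\eta\rceil,\qquad Q=4^N .
\]
We take $\delta\le\eta$. Since $1$ divides $n$, the hypothesis forces
$w>1/\delta$. So, by decreasing $\delta$, we may assume that $w$ is as large as
we wish in terms of $\varepsilon$. We may also assume \eqref{small}, because
$\kappa<6$ and $\cN(aA)=a\theta(a)\cN(A)$. Let $\tA\subseteq\tV\subseteq\cP$ be
given by Proposition \ref{lifting}.

For $g\in\cP$ let $g^\theta$ be obtained by applying $\theta$ to the
coefficients. For $i\in\mathbb Z$ consider the ring homomorphism
\[
\rho_i\colon\cP\otimes_kK\to\cP,\qquad g\otimes\omega\mapsto\omega\,g^{\theta^i}.
\]
It is $K$-linear, where $K$ acts through the second factor. The automorphism
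$\sigma=1\otimes\theta$ preserves $\tA\otimes K$ and satisfies
\begin{equation}\label{shift}
\rho_{i+1}(\sigma a)=\rho_i(a)^\theta .
\end{equation}

\subsection{A zero estimate}

Let $\mathfrak q$ be the ideal $(t_1^Q,\dots,t_{2e}^Q)$ of $\cP$.

\begin{lemma}\label{zero}
For every non-zero $a\in\tA\otimes K$ there is $i$ with $0\le i<2\eta w$ and
$\rho_i(a)\notin\mathfrak q$.
\end{lemma}

\begin{proof}
In the field of fractions of $\cP$, let $M$ be the span of $\tV$ over the
rational function field $k(\xi)=k(\xi_1,\dots,\xi_{2e})$. By c),
\[
M\subseteq k(\xi)\tV^3\subseteq k(\xi)\tV^{(4)} .
\]
The last space is spanned by the fourth powers of a $k(\xi)$-basis of $M$, so
the three spaces coincide. Thus $M$ is closed under multiplication, and it is a
field of degree at most $C_0w$ over $k(\xi)$.

The algebraic closure $K_0$ of $k$ in $M$ lies in $K$. Its degree $d_0$ over
$k$ divides $n$, and $d_0=[K_0(\xi):k(\xi)]\le C_0w$. The hypothesis on $n$
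gives $d_0<\delta w\le\eta w$. Choose a multiple $m$ of $d_0$ with
$\eta w\le m\le2\eta w$. Since $M/K_0$ is regular, $M\otimes_kK$ is a product
of $d_0$ fields. Its idempotents lie in $K_0\otimes K_0$, so $\sigma^m$
preserves each of these fields. Consequently
\[
b=\prod_{j=0}^{N-1}\sigma^{jm}(a)\in\tV^N\otimes K
\]
is not zero. Suppose that $\rho_i(a)\in\mathfrak q$ for $0\le i<m$. Then
$\rho_i(b)\in\mathfrak q$ for $0\le i<Nm$, by \eqref{shift}.

For $h\ge2$ we have $\lfloor3h/4\rfloor+h\le3(h-1)$, so c) gives
\[
\tV^{3h}\subseteq\Xi^{3h}(\tV^h)^{(4)}
\subseteq\Xi^3\big(\Xi^{\lfloor3h/4\rfloor}\tV^h\big)^{(4)}
\subseteq\Xi^3\big(\tV^{3(h-1)}\big)^{(4)} .
\]
By induction, starting from c), we get
$\tV^N\subseteq\tV^{3N}\subseteq\Xi^{Q-1}\tV^{(Q)}$. As $K$ is perfect, we can
write
\[
b=\sum_H(\xi^H\otimes1)\,b_H^Q,\qquad b_H\in\tV\otimes K,
\]
where $H$ runs over $\{0,\dots,Q-1\}^{2e}$. The elements
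$\rho_i(\xi^H\otimes1)$ form a $K$-basis of $\cP/\mathfrak q$, and
$g^Q\equiv\pi(g)^Q$ modulo $\mathfrak q$ for all $g\in\cP$. Hence
$\pi\rho_i(b_H)=0$ for all $H$ and $0\le i<Nm$.

Write $b_H=\sum_lg_l\otimes\omega_l$, where $(g_l)$ is a basis of $\tV$. Then
$\sum_l\omega_l\,\theta^i(\pi g_l)=0$ for $0\le i<Nm$. By a), the elements
$\pi g_l$ are linearly independent over $k$, and their number is at most
$C_0w\le Nm$. Result \ref{moore} gives $b_H=0$ for all $H$. So $b=0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{span}}

Fix, once and for all, real numbers $u_1,\dots,u_{C_0}\in[1,2]$ which are
linearly independent over $\mathbb Q(\sqrt2)$. Let $\Gamma$ be the additive
monoid generated by the $u_j$ and the $\sqrt2u_j$. It has finitely many
elements in each bounded interval. For $j\le e$, give $t_j$ the weight $u_j$
and $t_{e+j}$ the weight $\sqrt2u_j$. Distinct monomials have distinct weights,
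and $\Theta$ multiplies weights by $\sqrt2$.

For $a\in\cP\otimes K$ let $o_i(a)\in\Gamma\cup\{\infty\}$ be the least weight
of a monomial occurring in $\rho_i(a)$. Writing $\Theta$ also for
$\Theta\otimes1$, we have
\begin{equation}\label{orders}
o_i(ab)=o_i(a)+o_i(b),\qquad o_i(\Theta a)=\sqrt2\,o_{i+1}(a),\qquad
o_i(\sigma^{-1}a)=o_{i+1}(a).
\end{equation}

Let $\lambda>0$ lie outside the countable field $\mathbb Q(\Gamma)$. The
\emph{$\lambda$-lead} of $a$ is the pair $(o_i(a),i)$, $i\ge0$, for which
$o_i(a)+\lambda i$ is least. It exists and is unique as soon as one of these
numbers is finite. Elements with distinct leads are linearly independent over
$K$. If two elements have the same lead, the corresponding term cancels in a
suitable linear combination. By Lemma \ref{zero}, every non-zero element of
$\tA\otimes K$ has a lead. It follows that exactly $w$ leads occur in
$\tA\otimes K$.

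Put $\mu=6C_0Q$, which bounds the weight of a monomial outside $\mathfrak q$.
Choose $\lambda\notin\mathbb Q(\Gamma)$ with $\mu\le\lambda\eta w\le2\mu$. Let
$S_i$ be the set of those $\alpha$ for which $(\alpha,i)$ is the
$\lambda$-lead of an element of $\tA\otimes K$. Then $\sum_{i\ge0}|S_i|=w$. By
Lemma \ref{zero}, every $\alpha\in S_i$ satisfies
\[
\alpha+\lambda i\le\mu+2\lambda\eta w\le3\lambda\eta w\le6\mu .
\]
So $S_i$ is empty for $i>3\eta w$, and every $S_i$ lies in the finite set
$\Gamma_0=\Gamma\cap[0,6\mu]$, which depends only on $\varepsilon$. As $w$ is
large, we have $6|\Gamma_0|\le\varepsilon w/3$, and distinct elements of
$\Gamma_0$ differ by more than $\lambda$. If $a$ has lead $(\alpha,i+1)$ with
$i\ge0$, then $\sigma^{-1}a$ has lead $(\alpha,i)$ by \eqref{orders}. Hence
$S_{i+1}\subseteq S_i$.

Now let $i\ge0$, and let $\alpha>\beta$ be elements of $S_{i+1}$. Take
$a,b\in\tA\otimes K$ with leads $(\alpha,i)$ and $(\beta,i+1)$ respectively,
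and put $\lambda'=(1+\sqrt2)\lambda$. For every $j\ge0$, \eqref{orders} gives
\begin{align*}
o_j(a\,\Theta b)&\ge\alpha+\sqrt2\beta+\lambda'(i-j),\\
o_j(b\,\Theta a)&\ge\beta+\lambda(i+1-j)+\sqrt2\big(\alpha+\lambda(i-j-1)\big)\\
&=\alpha+\sqrt2\beta+\lambda'(i-j)+(\sqrt2-1)(\alpha-\beta-\lambda).
\end{align*}
In the first line equality holds exactly for $j=i$. Since
$\alpha-\beta>\lambda$, the element $a\,\Theta b+b\,\Theta a$ has
$\lambda'$-lead $(\alpha+\sqrt2\beta,i)$.

This element lies in $\widetilde B\otimes K$, where $\widetilde B$ is the
$k$-span of all $f\,\Theta g+g\,\Theta f$ with $f,g\in\tA$. By a) and b), $\pi$
maps $\widetilde B$ injectively into $k\,\cN(A)$. Counting $\lambda'$-leads and
applying Proposition \ref{restricted}, we obtain
\[
\dim\cN(A)\ge\sum_{1\le i\le3\eta w}|\Sigma(S_i)|
\ge\Big(\kappa-\frac\varepsilon3\Big)\big(w-|\Gamma_0|\big)-3\eta wc
\ge(\kappa-\varepsilon)w .
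\]
This proves Theorem \ref{span}.\qed

\section{Quotient curves arising from arbitrary subgroups}\label{all}

It remains to prove part ii) of Theorem \ref{t2}. Let $\cX/G$ have genus
$g=2^{s-w}h$ with $h$ odd. Since $n>w$ and $n\notin[\delta w,C_0w]$, we have
$n>20w$, that is, $s\ge10w$. We may assume $h\ge2^{n-6w}$, for otherwise there
is nothing to prove. Then $g\ge2^{s+n-7w}$, and the Hurwitz formula gives
\[
|G|\le\frac{q_0(q-1)-1}{g-1}<2^{7w+1}\le2^{s-w}.
\]
By \eqref{hurwitz}, $2^{s-w}$ divides $N_+-N_-$. Hence $N_+=N_-$. We go through
the cases of Result \ref{subgroups}.

Suppose that $G\cong\Sz(\bar q)$, with $\bar q=2\bar q_0^2$, and put
$m_\pm=\bar q\pm2\bar q_0+1$. Then $G$ has $\frac14|G|(1-1/m_\pm)$ non-trivial
elements of order dividing $m_\pm$. These two numbers are positive and
distinct, and $N_+-N_-$ is, up to sign, their sum or their difference. So this
case does not occur.

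If $G$ normalises $\mathbf D^\pm$, then $N_\mp=0$. So $N_\pm=0$ as well, and
$G$ is a $2$-group. If $G$ is dihedral of order $2r$ with $r\mid q-1$, then
\eqref{hurwitz} gives $g=2^{s-1}\big((q-1)/r-1\big)$. This is divisible by
$2^s$, contrary to $w\ge1$.

Therefore $G$ is conjugate to a subgroup of $\mathbf T\mathbf N$. Comparing
the powers of $2$ in \eqref{genus} shows that its type is $(r,w,v)$ for some
$r$ and $v$, and that $h=(2^{n-v}-1)/r$. By part i),
\[
h+1\le2^{n-v}\le2^{\,n-(\kappa-\varepsilon)w}.
\]
This completes the proof of Theorem \ref{t2}.\qed

\end{document}
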